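\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\title[Mirror models on a cylinder: a short proof]
{A short proof of polynomial localization for the Lorentz mirror and Manhattan models on the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}

\begin{document}

\begin{abstract}
Li proved that the Lorentz mirror model and the Manhattan model on a cylinder
of circumference $2n$ have localization length $O(n^{10})$.  We give a short,
self-contained proof of the stronger bound $O(n^7)$.  Two reflections turn a
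ray that crosses a block into a U-turn between two prescribed boundary edges.
Such a U-turn cancels two crossings arriving from the left, so the mean number
of crossings satisfies a quadratic recursion.  One argument covers both models,
and no crossing hypothesis is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a mirror model, light moves along the edges of the square lattice and is
deflected by diagonal mirrors that are placed at random and then kept fixed.
Li~\cite{Li} showed that on a cylinder of even circumference the light is
localized on a scale polynomial in the circumference, for Lorentz mirrors and
for Manhattan mirrors.  This note gives a simpler proof with a better exponent.

The idea is to let the paths that cross a long strip cancel one another.  When
a fresh block is appended to the strip, it may join the ends of two such paths
by a U-turn.  We show that this has at least polynomial probability, however
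far apart the two ends are, unless the block is already hard to cross.

Fix $p\in(0,1)$ and $n\ge2$, and let
\[
        \cC_n=\Z\times(\Z/2n\Z).
\]
The \emph{state} of a vertex is a matching of its four edges.  A vacant vertex
matches opposite edges.  A north-east (NE) mirror matches west with north and
south with east.  A north-west (NW) mirror matches west with south and north
with east.  In both models below the states are independent, and $\Prob_p$
denotes their law.

\emph{Lorentz mirror model.}
A vertex is vacant with probability $1-p$ and carries each of the two mirrors
with probability $p/2$.

\emph{Manhattan model.}
The vertex $(x,y)$ is vacant with probability $1-p$.  Otherwise it carries an
NE mirror if $x-y$ is odd and an NW mirror if $x-y$ is even.  Direct the odd
rows east, the even rows west, the even columns north and the odd columns
south.  Then every matched pair consists of one incoming and one outgoing edge.

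A ray that reaches a vertex along an edge leaves along the matched edge.  The
path traced in this way from an initial directed edge is a \emph{trajectory},
and its reversal obeys the same rule.  For $M\ge1$, let
\[
        B_n^{(M)}=\bigl\{\text{no trajectory started in the column $x=0$
        visits a vertex with $|x|>M$}\bigr\}.
\]

\begin{theorem}[Cylinder localization: both models]\label{thm:main}
Let $p\in(0,1)$ and $C=6000\,p^{-2}(1-p)^{-2}$.  In the Lorentz mirror model
and in the Manhattan model, for all $n\ge2$ and $M\ge1$,
\[
        \Prob_p\bigl(B_n^{(M)}\bigr)\ge1-4\exp\left\{-\frac{M}{Cn^{7}}\right\}.
\]
\end{theorem}

Li's lower bound is $1-C(p)\exp\{-M/(C(p)n^{10})\}$, for $n\ge n_*(p)$ and
$M\ge C(p)n^{10}$.  It is proved under a planar crossing hypothesis in
\cite[Theorems~1.1 and~1.2]{Li}, and unconditionally in
\cite[Corollaries~1.4 and~1.5]{Li}.  Theorem~\ref{thm:main} implies all four
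statements.

\emph{Parity of the circumference.}
On an odd cylinder the Manhattan model is not defined, and the Lorentz model
always has an infinite trajectory~\cite{KS}.  In our proof, evenness guarantees
that every crossing has a partner with which it can cancel.

The closest earlier work is~\cite{Li}.  That proof constructs many closed
trajectories winding around the cylinder, shows that they separate it, and
reroutes crossings along them by a two-site surgery whose preimages are then
counted.  The crossing hypothesis is removed by a planar coarse-graining
argument, together with the escape bound of Kozma and Sidoravicius~\cite{KS} in
the Lorentz case.  None of these steps is needed here.  In particular, we
neither use nor reprove the planar confinement criterion
\cite[Proposition~1.3]{Li}.

Several of our ingredients are known.  Gluing a path to an independent
reflected copy, the parity of the number of crossings, and the final passage to
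independent blocks all appear in \cite[Lemmas~2.1, 4.2 and~5.1]{Li}.  A
Cauchy--Schwarz form of the gluing is given by Gu and Hao~\cite{GuHao}, whose
simulations of the Lorentz model show nearly linear growth of the localization
length at the widths they test.  Reflection in a diagonal is used in a similar
way for self-avoiding walks by Duminil-Copin, Kozma and Yadin~\cite{DKY}.
Ryan~\cite{Ryan} followed the loss of crossings as columns are appended, viewed
as a Markov chain on the Brauer algebra, and obtained the scale $p^{-2}$ when
$p=O(1/n)$.  The new point is the U-turn estimate, Proposition~\ref{prop:uturn},
which gives a polynomial rate for this loss at every density.

The proof runs as follows.  Lemma~\ref{lem:turn} uses a diagonal reflection to
steer a ray out through the top or bottom of a square.
Proposition~\ref{prop:uturn} reflects the square to produce a U-turn, which has
probability at least of order $n^{-6}$ when a block of length $n+1$ has on
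average more than one crossing.  Section~\ref{sec:block} deduces that a strip
made of order $n^6$ such blocks is crossed with probability at most $1/2$, and
Section~\ref{sec:tail} concludes by independence.

\section{Reflections and U-turns}\label{sec:uturn}

We begin with some terminology.  A \emph{boundary edge} of a finite set $V$ of
vertices is an edge with exactly one endpoint in $V$.  Link two edges if they
are matched at a vertex of $V$.  Each boundary edge has one link and each edge
inside $V$ has two, so the boundary edges are paired off by edge-disjoint
paths.  We say that the two edges of such a pair are \emph{joined in $V$}: a
ray entering $V$ along one of them first leaves $V$ along the other.  The
pairing depends only on the states in $V$.

Lattice symmetries act on configurations by transporting the matchings.  The
following ones preserve the law.
\begin{enumerate}
\item[(S1)] Translations by $(i,j)$ with $i-j$ even.
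\item[(S2)] The reflections $(x,y)\mapsto(x,c-y)$, where $c$ is arbitrary in
the Lorentz model and odd in the Manhattan model.  They exchange the two mirror
types and, for odd $c$, also the two parities of $x-y$.
\item[(S3)] The reflection of a square of vertices in its NW--SE diagonal,
acting on the states in that square.  It preserves $x-y$ and each mirror type.
\end{enumerate}

For integers $s<t$ let $T_{s,t}=\{s+1,\ldots,t\}\times(\Z/2n\Z)$, and let
$e_{x,y}$ be the edge between $(x,y)$ and $(x+1,y)$.  A \emph{traversal} of
$T_{s,t}$ is a path joining some $e_{s,y}$ to some $e_{t,y'}$ in $T_{s,t}$.
Let $K_N$ be the number of traversals of $T_{0,N}$, and put
\[
        \kappa_N=\E K_N,\qquad \ell=n+1,\qquad u=\frac{\kappa_\ell}{2n}.
\]
By (S1) and (S2), for all $s$ and $y$ the ray entering $T_{s,s+\ell}$ along
$e_{s,y}$ traverses it with the same probability, which is therefore $u$.

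\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[gray!15] (0,0)--(3,0)--(0,3)--cycle;
\draw (0,0)--(0,6) (3,0)--(3,6);
\draw[dashed] (-0.6,0)--(3.6,0) (-0.6,3)--(3.6,3) (-0.6,6)--(3.6,6);
\draw[dotted,thick] (3,0)--(0,3)--(3,6);
\draw[very thick,blue]
 (-0.4,1)--(0.6,1)--(0.6,0.4)--(1.4,0.4)--(1.4,1)--(2,1);
\draw[thick]
 (2,1)--(2,1.6)--(2.6,1.6)--(2.6,2.4)--(2,2.4)--(2,3.6)--(2.6,3.6)--(2.6,4.4)
 --(2,4.4)--(2,5)--(1.4,5)--(1.4,5.6)--(0.6,5.6)--(0.6,5)--(-0.4,5);
\draw[very thick,red] (1.82,0.82)--(2.18,1.18) (1.82,5.18)--(2.18,4.82);
\node[left] at (-0.4,1) {$a$};
\node[left] at (-0.4,5) {$b$};
\node at (0.5,1.7) {$\Delta$};
\node[right] at (3,1.5) {$S$};
\node[right] at (3,4.5) {$\sigma S$};
\end{tikzpicture}
\caption{A U-turn from row $a$ to row $b$.  The dashed lines are fixed by the
reflection $\sigma$, and the top one is identified with the bottom one.  The
four pieces need not be congruent: only their end edges have to fit.  If the
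first piece reaches the bottom of $S$ before the diagonal, the reflection
$\sigma$ alone suffices.}
\label{fig:uturn}
\end{figure}

\begin{lemma}[Turning in a square]\label{lem:turn}
Let $S\subset\cC_n$ be an $r\times r$ square of vertices, $1\le r\le n$.
Suppose that each vertex of its NW--SE diagonal carries an NE mirror with
probability at least $p/2$.  Fix a boundary edge $e_0$ on the left side of $S$,
and let $g(f)$ be the probability that $e_0$ is joined to $f$ in $S$.  Then
\[
        \sum_f g(f)^2\ge\frac{p^2u^4}{72n^2},
\]
where $f$ ranges over the boundary edges on the top and bottom of $S$.
\end{lemma}

\begin{proof}
Choose coordinates in which $S=\{1,\ldots,r\}^2$.  Let
\[
        \Delta=\{(i,j)\in S:i+j\le r\},\qquad D=\{(i,j)\in S:i+j=r+1\},
\]
and let $\rho(i,j)=(r+1-j,r+1-i)$ be the reflection in $D$.  Send a ray into
$S$ along $e_0$, and let $\xi$ be its first directed edge whose head is outside
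$\Delta$.  (If $e_0$ leads directly to $D$, then $\xi=e_0$.)  The edge $\xi$ is
determined by the states in $\Delta$.  Write $\pi(e)=\Prob_p(\xi=e)$.

Either $\xi$ leaves $S$ through the left side, or it belongs to one of two
sets: the set $\cE_1$ of the $r$ edges leaving $S$ through the bottom, or the
set $\cE_2$ of the $2r$ edges entering $D$ from the west or the south.  The
first possibility is excluded if the ray traverses the strip of length $\ell$
that begins at $e_0$.  Hence $\Prob_p(\xi\in\cE_1\cup\cE_2)\ge u$.  With
$\Sigma_k=\sum_{e\in\cE_k}\pi(e)^2$, the Cauchy--Schwarz inequality gives
\[
        \Sigma_1+\Sigma_2\ge\frac{u^2}{3n}.
\]

For $e\in\cE_1$ we have $g(e)\ge\pi(e)$.  For $e\in\cE_2$, with head $v\in D$,
consider three events: $\{\xi=e\}$, its image under $\rho$, and the presence of
an NE mirror at $v$.  They depend on the disjoint sets $\Delta$, $\rho\Delta$
and $\{v\}$, so by (S3) they occur together with probability at least
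$\frac p2\pi(e)^2$.  When they do, the mirror matches $e$ with $\rho e$.  The
ray then runs backwards along the path given by the second event, and leaves
$S$ through the top edge $\rho e_0$; see Figure~\ref{fig:uturn}.  Different
values of $e$ give disjoint events, so $g(\rho e_0)\ge\frac p2\Sigma_2$.  Since
$\Sigma_1\le1$,
\[
        \sum_f g(f)^2
        \ge\Sigma_1+\frac{p^2}{4}\Sigma_2^2
        \ge\frac{p^2}{4}\bigl(\Sigma_1^2+\Sigma_2^2\bigr)
        \ge\frac{p^2}{8}(\Sigma_1+\Sigma_2)^2
        \ge\frac{p^2u^4}{72n^2}.\qedhere
\]
\end{proof}

Call an ordered pair $(a,b)$ of distinct rows \emph{admissible}, with the
additional requirement in the Manhattan model that $a+b$ be odd.

\begin{prop}[U-turn estimate]\label{prop:uturn}
For every admissible pair $(a,b)$, the edges $e_{0,a}$ and $e_{0,b}$ are joined
in $T_{0,\ell}$ with probability at least
\[
        h:=\frac{p^2(1-p)^2u^4}{72n^2}.
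\]
\end{prop}

\begin{proof}
The reflection $\sigma(x,y)=(x,a+b-y)$ exchanges rows $a$ and $b$, and it
preserves the law by (S2).  It fixes the two horizontal lines at heights
$(a+b)/2$ and $(a+b)/2+n$, and exchanges the two open half-cylinders between
them.  The half containing row $a$ has $r$ rows, where $r=n$ if $a+b$ is odd
and $r=n-1$ otherwise.

Let $S$ be the square formed by these rows and the columns $s+1,\ldots,s+r$.
In the Lorentz model take $s=0$.  In the Manhattan model the parity of $x-y$ is
constant along the NW--SE diagonal of $S$, and we choose $s\in\{0,1\}$ to make
it odd.  Then $S$ and $\sigma S$ are disjoint subsets of $T_{0,\ell}$, and
Lemma~\ref{lem:turn} applies to $S$ with $e_0=e_{s,a}$.

Let $f$ be a top or bottom boundary edge of $S$.  With probability $g(f)^2$,
the edge $e_{s,a}$ is joined to $f$ in $S$ and $e_{s,b}$ is joined to
$\sigma f$ in $\sigma S$.  If $a+b$ is odd, then $\sigma f=f$.  If $a+b$ is
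even, then $f$ and $\sigma f$ are the two vertical edges at a vertex fixed by
$\sigma$, and we require that vertex to be vacant.  If $s=1$, we require
$(1,a)$ and $(1,b)$ to be vacant.  The case of even $a+b$ arises only for
Lorentz mirrors and the case $s=1$ only for Manhattan mirrors, so at most two
vacancies are required.  They lie outside $S\cup\sigma S$.

The resulting event has probability at least $(1-p)^2g(f)^2$, and on it
$e_{0,a}$ is joined to $e_{0,b}$ in $T_{0,\ell}$.  These events are disjoint
for different $f$.  Sum over $f$ and apply Lemma~\ref{lem:turn}.
\end{proof}

\section{Cancellation and the one-block estimate}\label{sec:block}

A ray from the left can traverse a strip only after traversing each shorter
strip with the same left side, so $K_N$ is nonincreasing in $N$.  The U-turn
estimate gives a rate for the decrease.

\begin{lemma}[Cancellation in pairs]\label{lem:cancel}
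For every $N\ge1$, the number $K_N$ is even and
\[
        \kappa_{N+\ell}\le\kappa_N-\frac h2\,\kappa_N^2 .
\]
\end{lemma}

\begin{proof}
Let $R$ be the set of rows $y$ such that a traversal of $T_{0,N}$ ends at
$e_{N,y}$, so that $|R|=K_N$.  The remaining right boundary edges of $T_{0,N}$
are joined to each other in pairs, so $K_N$ is even.  In the Manhattan model a
path either follows the street directions throughout or opposes them
throughout.  Each of those pairs therefore uses one odd and one even row, and
$R$ has equally many rows of each parity.  Thus the number of admissible pairs
in $R\times R$ is $K_N(K_N-1)$ in the Lorentz model and $K_N^2/2$ in the
Manhattan model.  In both cases it is at least $K_N^2/2$.

Let $X$ count the admissible pairs $(a,b)\in R\times R$ for which $e_{N,a}$ and
$e_{N,b}$ are joined in $T_{N,N+\ell}$.  The states in this block are
independent of $R$.  Proposition~\ref{prop:uturn}, translated by $(N,N)$, gives
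\[
        \E X\ge\frac h2\,\E K_N^2\ge\frac h2\,\kappa_N^2 .
\]

If $(a,b)$ is counted by $X$, then the ray that traverses $T_{0,N}$ to
$e_{N,a}$ comes back along $e_{N,b}$ and follows another traversal to the left
side.  It does not traverse $T_{0,N+\ell}$.  Each $a$ is the first entry of at
most one counted pair, so $K_{N+\ell}\le K_N-X$.  Now take expectations.
\end{proof}

\begin{prop}[One-block estimate]\label{prop:block}
There is a positive integer $N\le3500\,p^{-2}(1-p)^{-2}n^7$ such that
\[
        \Prob_p(K_N>0)\le\frac12 .
\]
\end{prop}

\begin{proof}
Put $L=2304\,p^{-2}(1-p)^{-2}n^6$, $J=\lceil L\rceil+1$ and $N=J\ell$.  Since
$\ell\le3n/2$, this $N$ satisfies the stated bound.  As $K_N$ is even, it
suffices to show that $\kappa_N\le1$.

Suppose that $\kappa_N>1$.  Then $\kappa_{j\ell}>1$ for $1\le j\le J$.  In
particular $u>1/(2n)$, and hence $h/2>1/L$.  By Lemma~\ref{lem:cancel}, for
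$1\le j<J$,
\[
        \frac1{\kappa_{(j+1)\ell}}-\frac1{\kappa_{j\ell}}
        \ge\frac{\kappa_{j\ell}-\kappa_{(j+1)\ell}}{\kappa_{j\ell}^2}
        \ge\frac h2>\frac1L .
\]
Summing over $j$ gives $1/\kappa_N>(J-1)/L\ge1$, a contradiction.
\end{proof}

\section{Independent blocks and cylinder localization}\label{sec:tail}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $N$ from Proposition~\ref{prop:block} and let $k=\lfloor M/N\rfloor$.  By
(S1), every strip of length $N$ has a traversal with probability at most $1/2$.

A trajectory from the column $x=0$ to a column $x>M$ contains a traversal of
each of the $k$ disjoint strips $T_{jN,(j+1)N}$, $0\le j<k$.  Indeed, take its
first visit to the column $(j+1)N+1$ and its last earlier visit to the column
$jN$.  By independence, such a trajectory exists with probability at most
$2^{-k}$.  The same bound holds for reaching a column $x<-M$, using the strips
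$T_{-(j+1)N-1,\,-jN-1}$.  Therefore
\[
        1-\Prob_p\bigl(B_n^{(M)}\bigr)
        \le2\cdot2^{-k}
        \le4\cdot2^{-M/N}
        \le4\exp\left\{-\frac{M}{Cn^7}\right\},
\]
where the last step uses $3500/\log2<6000$.
\end{proof}

\end{document}
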